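\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}{\widehat}

\title{The product spectral set problem with a one-dimensional factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C99}
\keywords{Spectral measures, product spectral sets, tilings, Hadamard matrices, perfect graphs}

\begin{document}
\begin{abstract}
We answer the product spectral set problem in the negative when one factor lies on the real line, even if that factor is spectral. There are a spectral tile $\Omega_1\subset\R$ and a non-spectral set $\Omega_2\subset\R^m$ such that $\Omega_1\times\Omega_2$ is spectral. In a second example it is the factor on the line that is not spectral. For measures, a counterexample exists with both factors on the line. In the positive direction, if the orthogonality graph of $\mu$ is perfect, then $\mu\times\nu$ is spectral exactly when $\mu$ and $\nu$ are.
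\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spectral sets and spectral measures}
A finite positive Borel measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthogonal basis of exponentials $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$. The set $\Lambda$ is then a \emph{spectrum}. A set $\Omega$ is spectral if Lebesgue measure $\mathcal L|_\Omega$ is. Fuglede \cite{F} conjectured that the spectral sets are exactly the translational tiles. Counterexamples were found by Tao \cite{T} and, down to dimension three, in \cite{KM,FMM}. Zhang \cite{Zh} has recently given planar ones. The study of singular spectral measures began with the quarter Cantor measure of Jorgensen and Pedersen \cite{JP}.

\subsection{The product spectral set problem}
A product of spectral measures is spectral. The question is whether this can be reversed.

\begin{problem}\label{prob}
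Let $\Omega_1\subset\R^n$ and $\Omega_2\subset\R^m$ be bounded measurable sets whose product is spectral. Must both be spectral?
\end{problem}

Greenfeld and Lev gave a positive answer when $\Omega_1$ is an interval \cite{GL1} or a convex polygon \cite{GL2}. Kolountzakis \cite{K} treated unions of two intervals by means of orthogonal packing regions. Kolountzakis, Lai, Lai and Li \cite{KLLL} passed to measures. They proved that $\nu$ is spectral whenever $\mu\times\nu$ is, in two cases:
\begin{itemize}
\item the zeros of $\ft\mu$ together with $0$ form a group (see also Zhou \cite{Zhou});
\item $\mu=\mathcal L|_{A+[0,1]}$, where $A\oplus B=\{0,\dots,N-1\}$ for some $B$.
\end{itemize}

Somlai \cite{So} showed that the answer is negative for $n=m=3$. His example starts from a non-spectral tile. No such tile is known on the line, and a recent preprint \cite{Pr} announces a proof of the Coven--Meyerowitz conjecture, which would exclude one in $\Z$. The case $n=1$ is listed as open in \cite{KLLL}, as is the case where $\Omega_1\subset\R$ is assumed to be spectral. We settle both.

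\subsection{Main results}
Put $\mathcal Z(\ft\mu)=\{\xi:\ft\mu(\xi)=0\}$. The \emph{orthogonality graph} of $\mu$ has vertex set $\R^n$, and it joins $\xi$ to $\xi'$ when $\xi-\xi'\in\mathcal Z(\ft\mu)$. We call it \emph{perfect} if every finite induced subgraph has chromatic number equal to its clique number. We begin with a positive result.

\begin{theorem}\label{pos}
Let $\mu$ and $\nu$ be finite Borel measures on $\R^n$ and $\R^m$, and suppose that $\mu\times\nu$ is spectral.
\begin{enumerate}
\item If the orthogonality graph of $\mu$ is perfect, then $\mu$ and $\nu$ are spectral.
\item If $\mu=\mathcal L|_\Omega$ and some set $D$ of measure $1/|\Omega|$ satisfies $(D-D)\cap\mathcal Z(\ft\mu)=\varnothing$, then $\nu$ is spectral.
\end{enumerate}
\end{theorem}

Part (2) carries the criterion of \cite{K} over to arbitrary measures $\nu$. Part (1) has the following consequence. It contains both cases of \cite{KLLL} quoted above, and it also applies to Cantor measures.

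\begin{corollary}\label{chain}
Let $\Gamma_1\supset\Gamma_1'\supset\Gamma_2\supset\Gamma_2'\supset\cdots$ be subgroups of $\R^n$, and suppose that $\mathcal Z(\ft\mu)=\bigcup_k(\Gamma_k\setminus\Gamma_k')$. Then $\mu\times\nu$ is spectral if and only if $\mu$ and $\nu$ are.
\end{corollary}

Our principal results show that Problem \ref{prob} fails for $n=1$, and that either factor can be the non-spectral one. In both theorems, $\Omega_1\subset\R$ is a finite union of unit intervals and $\Omega_2\subset\R^m$ is a finite union of unit cubes, for some $m$.

\begin{theorem}\label{first}
There are $\Omega_1,\Omega_2$ such that $\Omega_1\times\Omega_2$ and $\Omega_2$ are spectral, but $\Omega_1$ is not.
\end{theorem}

\begin{theorem}\label{second}
There are $\Omega_1,\Omega_2$ such that $\Omega_1$ is spectral and tiles $\R$, the product $\Omega_1\times\Omega_2$ is spectral, and $\Omega_2$ is not spectral.
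\end{theorem}

Hence \cite[Theorem 1.5]{KLLL} cannot be extended to all sets $A+[0,1]$ that are spectral tiles. For measures, the problem fails in the smallest possible dimensions.

\begin{theorem}\label{third}
There are a spectral probability measure $\mu$ on $[0,1]$ and a non-spectral finite union of unit intervals $\Omega\subset\R$ such that $\mathcal L|_\Omega\times\mu$ is spectral on $\R^2$.
\end{theorem}

The dimension $m$ in Theorems \ref{first} and \ref{second} is very large. We do not decide Problem \ref{prob} for sets when $n=m=1$.

The closest earlier result to Theorem \ref{first} is due to Fan and Kiss \cite{FK}. They glue two tiles of a cyclic group that share a positive-definite weak tiling complement, and obtain a non-spectral weak tile. Weak tiling is only a necessary condition for being a factor of a spectral product, and we must construct an actual basis.

We borrow several ideas. Gluing sets without a common spectrum comes from \cite{KM,FMM}. Tao \cite{T} used Hadamard matrices to defeat divisibility constraints, and Lison\v ek \cite{Lis} used products of their rows to build Kochen--Specker sets. The replacement of lines in Section \ref{s4} follows Szab\'o \cite{Sz}. Theorem \ref{pos} has finite analogues in work on Shannon capacity \cite{Ro} and on contextuality \cite{CSW}.

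\subsection{Notation and organization}
We write $[k]=\{0,\dots,k-1\}$, and we identify products of cyclic groups of coprime orders with cyclic groups. If $\Lambda$ is a spectrum of a subset $B$ of a finite abelian group, then the square matrix $(\lambda(b))$ has orthogonal columns. Thus $\sum_{\lambda\in\Lambda}\lambda(b-b')=0$ for distinct $b,b'\in B$. We combine this with an observation from \cite{CM}.

\begin{lemma}\label{cyc}
Let $\ell$ be prime and let $\Sigma$ be a finite multiset of characters of a finite cyclic group. If $\sum_{\chi\in\Sigma}\chi(g)=0$ for elements $g$ of $h$ different orders $\ell^i>1$, then $\ell^h$ divides $|\Sigma|$.
\end{lemma}

Indeed, the mask polynomial of $\Sigma$ is divisible by $h$ cyclotomic polynomials $\Phi_{\ell^i}$, and $\Phi_{\ell^i}(1)=\ell$.

For $B\subset\Z_{n_1}\times\dots\times\Z_{n_m}$, regarded as a subset of $\prod[n_i]$, put
\[
B^{(k)}=B+\prod_i n_i[k]+[0,1]^m .
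\]
If $B$ tiles, so does $B^{(k)}$. If $B$ has a spectrum $\Lambda\subset\prod\frac1{n_i}[n_i]$, then $B^{(k)}$ has the spectrum $\Lambda+\prod\frac1{n_ik}[k]+\Z^m$. Also $(A\times B)^{(k)}=A^{(k)}\times B^{(k)}$. The following converse is \cite[Theorems 4.1 and 4.2]{KM}.

\begin{theorem}[\cite{KM}]\label{lift}
If $B$ is not spectral, then $B^{(k)}$ is not spectral for all large $k$.
\end{theorem}

Sections \ref{s2}--\ref{s5} prove the four theorems in order, and Section \ref{s6} contains examples.

\section{The proof of Theorem \ref{pos}}\label{s2}

Normalize $\mu$ and $\nu$ to be probability measures, and let $\{(a_i,b_i)\}$ be a spectrum of $\mu\times\nu$. Parseval's identity for $e_\xi\otimes f$ gives
\begin{equation}\label{pars}
\sum_i|\ft\mu(a_i-\xi)|^2\,|\langle f,e_{b_i}\rangle|^2=\|f\|^2\qquad(\xi\in\R^n,\ f\in L^2(\nu)).
\end{equation}
Join the indices $i$ and $i'$ when $\ft\mu(a_i-a_{i'})=0$. If $S$ is an independent set of this graph, then $(e_{b_i})_{i\in S}$ is orthonormal in $L^2(\nu)$.

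\begin{lemma}\label{rand}
Suppose that $\sum_iw_i|\langle f,e_{b_i}\rangle|^2=\|f\|^2$ for all $f\in L^2(\nu)$. If there is a random independent set $S$ with $\mathbb P(i\in S)=w_i$ for all $i$, then $\nu$ is spectral.
\end{lemma}

\begin{proof}
The sum $\sum_{i\in S}|\langle f,e_{b_i}\rangle|^2$ is at most $\|f\|^2$ and has expectation $\|f\|^2$. So it equals $\|f\|^2$ almost surely. Applying this to a countable dense set of functions $f$, we find that $\{b_i:i\in S\}$ is almost surely a spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
We use two facts about finite perfect graphs \cite{Lo,Ch}. Perfection is preserved under complementation and under replacing a vertex by non-adjacent copies. Also, a nonnegative vector whose sum on every clique is at most $1$ is a convex combination of indicators of independent sets.

(1) The graph on the indices is perfect. By Bessel's inequality, the numbers $w_i=|\ft\mu(a_i)|^2$ have sum at most $1$ on each clique. So every finite induced subgraph has a random independent set with marginals $w_i$. A weak limit of their laws gives one for the whole graph. By \eqref{pars} and Lemma \ref{rand}, $\nu$ is spectral.

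Similarly, the numbers $|\ft\nu(b_i)|^2$ have sum at most $1$ on each independent set. Passing to the complement, we obtain a random clique with these marginals. The proof of Lemma \ref{rand}, with the factors interchanged, shows that $\mu$ is spectral.

(2) Let $\tau\in\R^n$ be random with density $|\Omega|\,|\ft\mu|^2$. The set $S=\{i:a_i\in D+\tau\}$ is independent, and
\[
\mathbb P(i\in S)=\frac1{|D|}\int_D|\ft\mu(a_i-\xi)|^2\,d\xi .
\]
Average \eqref{pars} over $\xi\in D$ and apply Lemma \ref{rand}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
Let $F\subset\R^n$ be finite. If every group of the chain contains $F-F$, then $F$ spans no edge. Otherwise take the first group that does not contain $F-F$. Its cosets split $F$ into at least two parts, and the edges between different parts are either all present or all absent. Disjoint unions and joins of perfect graphs are perfect, so the orthogonality graph is perfect by induction on $|F|$. Now apply Theorem \ref{pos}(1).
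\end{proof}

\section{The proof of Theorem \ref{first}}\label{s3}

\subsection{Setup of the proof}
A \emph{sign system} of rank $d$ on a finite abelian group $G$ is a finite list of pairs $(\chi_j,\sigma_j)$ with $\chi_j\in\ft G$ and $\sigma_j\in\{\pm1\}^d$. A set $E\subset G$ \emph{fits} the system if the vectors $\chi_j|_E\otimes\sigma_j$ form an orthogonal basis of $\C^E\otimes\C^d$. Equivalently, the list is a spectrum of $E\times\Delta_d$, where $\Delta_d$ is the standard basis of $\Z_2^d$. Our aim is a sign system fitted by two sets that have no common spectrum.

Call an orthogonal projection \emph{flat} if its range has an orthogonal basis of $\pm1$ vectors. Tensor products and orthogonal sums of flat projections are flat. A \emph{family} is a finite list of flat projections on one space. Repeated entries count as different members, and $k\G$ denotes $k$ copies of the family $\G$. A \emph{resolution} is a family of mutually orthogonal projections with sum $I$.

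A family $\G$ is an \emph{$(e,N)$-cover} if $\gcd(e,N)=1$ and $e\G$ can be partitioned into $N$ resolutions. The sum of $\G$ is then $(N/e)I$.

\begin{lemma}\label{cover}
There is an absolute constant $c$ such that every odd prime $\ell$ has an $(\ell,N_\ell)$-cover with $\ell^2\le N_\ell\le\ell^{c\ell}$.
\end{lemma}

\begin{proof}
By Linnik's theorem \cite{Lin} there is $h\le\ell^c$ such that $4\ell\mid h$ and $h-1$ is prime. By Paley's theorem \cite{Pa} there is a real Hadamard matrix of order $h$. For $S\subset[h]$, let $P_S$ be the projection onto the entrywise product of the rows indexed by $S$. For every $T\subset[h]$, the family $(P_{T\triangle\{i\}})_{i\in[h]}$ is a resolution.

Take the union of these resolutions over all $T$ of even size less than $\ell$. A set $S$ of odd size occurs $h$ times if $|S|<\ell$, and $\ell$ times if $|S|=\ell$. No other set occurs. So the union has the form $\ell\G$. The number of resolutions is
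\[
N_\ell=\sum_{j<\ell,\ j\text{ even}}\binom hj\equiv1\pmod\ell,
\]
and it lies between $\binom h2$ and $h^\ell$.
\end{proof}

Call an integer \emph{$t$-admissible} if it is a product of pairwise coprime factors $e_j\le t$ for which there are $(e_j,N_j)$-covers with $\sum_jN_j\le t$.

\begin{lemma}\label{sizes}
Fix finitely many numbers $\alpha_i>0$. For all large $t$ there are pairwise coprime $t$-admissible integers $k_i$ with $t^{\alpha_i}\le k_i\le t^{\alpha_i+1}$.
\end{lemma}

\begin{proof}
The numbers $\log\ell/\log N_\ell$ lie in $[1/(c\ell),1/2]$, so their sum over the odd primes diverges. Choose disjoint finite sets $\mathcal P_i$ of odd primes on which their sum $\beta_i$ lies in $(\alpha_i,\alpha_i+1)$.

The $a$-th tensor power of an $(\ell,N_\ell)$-cover is an $(\ell^a,N_\ell^a)$-cover. For $\ell\in\mathcal P_i$, let $a_\ell$ be the largest integer with $N_\ell^{a_\ell}\le t/|\mathcal P_i|$. Then $k_i=\prod_{\ell\in\mathcal P_i}\ell^{a_\ell}$ is $t$-admissible, and $k_i=t^{\beta_i+o(1)}$.
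\end{proof}

In $\Z_{k^2}$, a \emph{coset} will mean a coset of $k\Z_{k^2}$, and a \emph{transversal} will mean a complete residue system modulo $k$. The character $x\mapsto e^{2\pi ixy/k^2}$ sums to zero over every coset if $k\nmid y$. It sums to zero over every transversal if $k\mid y$ and $k^2\nmid y$.

Let $p,q,r$ be pairwise coprime. A subset of $\Z_{p^2}\times\Z_{q^2}\times\Z_{r^2}$ is called
\begin{align*}
&\text{\emph{even} if it is a product } \text{transversal}\times\text{coset}\times\text{coset},\\
&\text{\emph{odd} if it is a product } \text{coset}\times\text{transversal}\times\text{transversal}.
\end{align*}
Sets of both kinds have $pqr$ elements.

\begin{proposition}\label{key}
Let $p,q,r$ be pairwise coprime and $t$-admissible, and suppose that $p/q$, $qr/p$ and $p/r$ are at least $t^2$. Then there is a sign system on $\Z_{p^2}\times\Z_{q^2}\times\Z_{r^2}$ fitted by every even set and every odd set. Its rank is the order of a real Hadamard matrix.
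\end{proposition}

\begin{proof}
Put
\[
(\rho_{-1},\rho_0,\dots,\rho_5)=\Bigl(1,\ q,\ \frac pq,\ \frac{qr}p,\ \frac pr,\ r,\ 1\Bigr),\qquad k_i=\rho_{i-1}\rho_i .
\]
Then $(k_0,\dots,k_5)=(q,p,r,q,p,r)$. Let $D_i$ be the denominator of $\rho_i$, so that $(D_1,D_2,D_3)=(q,p,r)$ and $D_i=1$ otherwise.

Let $\mathcal H_i$ be the tensor product of the spaces of the covers belonging to $D_i$, and let $\mathcal H_i=\C$ if $D_i=1$. We regard these covers as acting on $\mathcal H_i$. A \emph{standard family of level $i$} is a union of copies of $\{I\}$ and of these covers. Its sum is a scalar, which we call its \emph{weight}. A weight has the form $\alpha+\sum_j\alpha_jN_j/e_j$ with nonnegative integers $\alpha,\alpha_j$. Partial fractions give two facts.
\begin{enumerate}
\item[(i)] Every positive integer, and every $\rho\in D_i^{-1}\Z$ with $\rho\ge t$, is a weight at level $i$. In the second case choose $0\le\alpha_j<e_j$ so that $\rho-\sum\alpha_jN_j/e_j$ is an integer.
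\item[(ii)] A standard family of integer weight $k$ can be partitioned into $k$ resolutions, because $e_j\mid\alpha_j$ for every $j$.
\end{enumerate}

\smallskip
\noindent\textbf{Claim.} Let $0\le i\le5$, and let $X$ be a standard family of level $i-1$ and weight $\rho_{i-1}$. There are standard families $Y(x)$, $x\in X$, of level $i$ and weight $\rho_i$ such that the family $\{x\otimes y:x\in X,\ y\in Y(x)\}$ can be partitioned into $k_i$ resolutions.
\smallskip

Let $X$ consist of $\alpha$ copies of $I$ and $\alpha_j$ copies of the $(e_j,N_j)$-cover $\G_j$. Each $e_j$ is at most $t$ and divides the numerator of $\rho_i$. So by (i) there are standard families $Y$ and $Y_j$ of level $i$ with weights $\rho_i$ and $\rho_i/e_j$. Put $Y(x)=Y$ when $x$ is one of the $\alpha$ copies of $I$, and $Y(x)=e_jY_j$ when $x$ belongs to a copy of $\G_j$.

For $y\in Y_j$, the family $(e_j\G_j)\otimes y$ splits into $N_j$ orthogonal decompositions of $I\otimes y$. Hence the family in the claim splits into orthogonal decompositions of projections $I\otimes y$, where $y$ runs through $\alpha Y\cup\bigcup_j\alpha_jN_jY_j$. This last family is standard of weight $\rho_{i-1}\rho_i=k_i$. The claim follows from (ii).

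Apply the claim recursively, starting from $X=\{x_{-1}\}$ with $x_{-1}=I$. We obtain a tree of \emph{paths} $\mathbf x=(x_0,\dots,x_5)$ with $x_i\in Y(x_{i-1})$. In each application, label the resolutions by $[k_i]$, and let $c_i$ be the label of the one containing $x_{i-1}\otimes x_i$. To the path $\mathbf x$ attach the flat projection $P_{\mathbf x}=x_0\otimes\dots\otimes x_5$ on $\C^d=\bigotimes\mathcal H_i$. Attach also the character $\chi_{\mathbf x}$ with frequency
\[
(c_1+pc_4,\ c_0+qc_3,\ c_2+rc_5)\in\Z_{p^2}\times\Z_{q^2}\times\Z_{r^2}.
\]
For each path, choose an orthogonal basis of $\pm1$ vectors for the range of $P_{\mathbf x}$, and pair each of these vectors with $\chi_{\mathbf x}$. This is our sign system. Since $\sum_{\mathbf x}P_{\mathbf x}=\rho_0\cdots\rho_5\,I=pqr\,I$, it has $pqr\,d$ members. So it remains to check orthogonality.

Let two paths $\mathbf x,\mathbf x'$ first differ at position $j$. Then $j\le4$, and $c_i=c_i'$ for $i<j$. Suppose that $c_i=c'_i$ for some $i\in\{j,j+1\}$. Then $x_{i-1}\otimes x_i$ and $x'_{i-1}\otimes x'_i$ are different members of one resolution, so $P_{\mathbf x}P_{\mathbf x'}=0$.

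Otherwise $c_i\ne c_i'$ for both $i=j$ and $i=j+1$. For each of these $i$, consider the component of $\chi_{\mathbf x}\overline{\chi_{\mathbf x'}}$ on $\Z_{k_i^2}$. If $i\le2$, it sums to zero over every coset. If $i\ge3$, then $c_{i-3}=c'_{i-3}$, so it sums to zero over every transversal. Thus an even $i$ makes $\chi_{\mathbf x}$ and $\chi_{\mathbf x'}$ orthogonal on every even set, and an odd $i$ does so on every odd set. One of $j,j+1$ is even and the other is odd, so orthogonality holds in all cases.

Finally, the identity of $\C^d$ is flat, so $d$ is the order of a real Hadamard matrix.
\end{proof}

\subsection{Completion of the proof}
The next lemma is a version of the gluing argument of \cite{KM,FMM}.

\begin{lemma}\label{glue}
Let $G,H$ be finite abelian groups, let $A\subset G$, and let $B_0,\dots,B_R\subset H$ have equal size. Suppose that the sets $A\times B_i$ have a common spectrum $\Lambda$, while the sets $B_i$ have no common spectrum. Then for some $k$ coprime to $|H|$ there is a non-spectral set $B\subset\Z_k\times H$ such that $A\times B$ is spectral.
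\end{lemma}

\begin{proof}
Let $x$ be a multiple of $|H|$, so large that $\sum_ix^i\ft{\one}_{B_i}(\xi)=0$ only when every $\ft{\one}_{B_i}(\xi)$ vanishes. Put $k=1+x+\dots+x^R$. Let $B$ have $x^i$ fibres over $\Z_k$ equal to $B_i$, for each $i$. Then $\Lambda\times\ft{\Z_k}$ is a spectrum of $A\times B$.

A spectrum of $B$ would contain $|B_0|$ elements with the same $\ft{\Z_k}$-coordinate. By the choice of $x$, their $\ft H$-coordinates would form a common spectrum of the $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Lemma \ref{sizes} with exponents $15,10,10$ gives $p,q,r$ as in Proposition \ref{key}. Let $\ell$ be a prime with $\ell^a\,\|\,p$ and $a\ge1$. Take an even set $E_0$ whose transversal contains $0$ and $p^2/\ell^{2a}$, and take any odd set $E_1$.

The set $E_0-E_0$ contains an element of order $\ell^{2a}$, and $E_1-E_1$ contains elements of orders $\ell,\dots,\ell^a$. By Lemma \ref{cyc}, a common spectrum of $E_0$ and $E_1$ would have size divisible by $\ell^{a+1}$. Its size would be $pqr$, so there is none.

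On the other hand, $\Delta_d\times E_0$ and $\Delta_d\times E_1$ have a common spectrum by Proposition \ref{key}. Lemma \ref{glue} gives a non-spectral subset $E$ of a cyclic group such that $E\times\Delta_d$ is spectral. The rows of a Hadamard matrix form a spectrum of $\Delta_d$. By Theorem \ref{lift}, we may take $\Omega_1=E^{(k)}$ and $\Omega_2=\Delta_d^{(k)}$ for large $k$.
\end{proof}

\section{The proof of Theorem \ref{second}}\label{s4}

The main step is to construct a tile with two incompatible kinds of bases.

\begin{proposition}\label{tile}
There are a finite cyclic group $G$, a tiling $A\oplus C=G$, a prime $\ell$ and an element $g_0\in G$ of order $\ell$ with the following properties.
\begin{enumerate}
\item[(a)] $A$ has a spectrum $L$ on which $\chi(g_0)$ takes every $\ell$-th root of unity equally often.
\item[(b)] $A$ fits a sign system in which $\chi_j(g_0)=1$ for all $j$, and whose rank $d$ is the order of a real Hadamard matrix.
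\item[(c)] If $\ell^h\,\|\,|C|$, then $C-C$ contains elements of $h$ different orders $\ell^i$ with $i\ge2$.
\end{enumerate}
\end{proposition}

\subsection{Setup of the proof}
In a \emph{product} of graphs, two points will be adjacent when they are adjacent in at least one coordinate.

Suppose that some set of size $\kappa$ fits a sign system $(\chi_j,\sigma_j)$. Join $x$ to $x'$ if $\sum_j\chi_j(x-x')\sigma_j\sigma_j^{T}=0$. The columns of the square matrix $(\chi_j(x)\sigma_j(b))$ show that a set of size $\kappa$ fits the system if and only if it is a clique. The graph of a tensor product of sign systems is the product of their graphs.

Put $s=20$ and $\theta=(4s)^{-s}$, and let $t$ be large. Asymptotic notation refers to $t\to\infty$. By Lemma \ref{sizes}, choose $6s$ pairwise coprime $t$-admissible integers, arranged in $s$ \emph{blocks} $(p,q,r,p',q',r')$, each with exponents $(18,12,12,15,10,10)$. Proposition \ref{key} applies to both triples of a block. Writing $U=pqr$, $V=p'q'r'$ and $Q=qr$, we have
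\begin{equation}\label{orders}
Q\ge t^{24},\qquad p'=o(Q),\qquad q'r'=o(Q),\qquad Q=o(V),\qquad UV^2\le t^{121}.
\end{equation}

Each block carries two graphs.
\begin{itemize}
\item The \emph{first graph} is on $\Z_U\times\Z_{V^3}$. It joins $(a,z)$ to $(a',z')$ if $a\ne a'$, or if for some $k\in\{p',q',r'\}$ the points $z,z'$ agree modulo $k^2$ but not modulo $k^3$.
\item The \emph{second graph} is on $\Z_{U^2}\times\Z_{V^2}$. It is the product of the graphs of the two sign systems given by Proposition \ref{key}.
\end{itemize}
Both vertex sets project onto $\Xi=\Z_U\times\Z_{V^2}$. A \emph{first shadow} is the push-forward to $\Xi$ of the counting measure on a clique of size $UV$ in the first graph. A \emph{second shadow} is defined in the same way from the second graph.

We need two supplies of shadows. Let $k$ be a product of some of $p',q',r'$, possibly $k=1$. A \emph{$k$-row} is a function $(V/k)\sum_{i=1}^k\delta_{z_i}$ on $\Z_{V^2}$ with $z_1\equiv\dots\equiv z_k\pmod{k^2}$. Repetitions among the $z_i$ are allowed.
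\begin{enumerate}
\item[(S1)] If $f(a,\cdot)$ is a row for every $a\in\Z_U$, then $f$ is a first shadow.
\end{enumerate}
To see this, lift the points $z_i$ to the $k$ different residues modulo $k^3$ above their common residue modulo $k^2$. Then lift each of them in all $V/k$ ways modulo $(V/k)^3$.

A \emph{line} is a function $Q\,\one_{\{a\equiv w\bmod Q\}}$ on $\Z_U$, and a \emph{plane} is a function $p\,\one_{\{a\equiv w\bmod p\}}$. These are the push-forwards of the even and of the odd subsets of $\Z_{U^2}$. This gives the second supply.
\begin{enumerate}
\item[(S2)] Let $E\subset\Z_{V^2}$ be even or odd. If $f(\cdot,z)$ is a line or a plane for $z\in E$, and is zero for $z\notin E$, then $f$ is a second shadow.
\end{enumerate}

A \emph{trade of size $M$} consists of $M$ first shadows and $M$ second shadows with the same sum. Two trades can be added.

\begin{lemma}\label{trade}
Each block has a first shadow $b$ and a second shadow $b'$ with the following properties. They have the same support, and on it both equal $(1+o(1))Q$. For every $M\ge t^{363}$ there is a trade of size $M$ in which at most $\theta M$ first shadows differ from $b$, and at most $\theta M$ second shadows differ from $b'$.
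\end{lemma}

\begin{proof}
\emph{Step 1: trades of every large size.}
Suppose that a function $g$ on $\Z_{V^2}$ is a sum of $M'$ indicators of even or odd sets, and also a sum of $M'$ rows. The $Q$ lines sum to the constant $Q$. So by (S1) and (S2), the function $(a,z)\mapsto Qg(z)$ gives a trade of size $QM'$. Using planes instead, we get a trade of size $pM'$.

The choice $g=V\one_E$ gives $M'=V$. Next let $k\in\{p',q',r'\}$. Take one even or odd set whose factor in $\Z_{k^2}$ is the coset $k\Z_{k^2}$. For each $i\in[k]$, add $k-1$ copies of a set of the other parity whose factor in $\Z_{k^2}$ is the transversal $\{ik,1,\dots,k-1\}$. Let $g_0$ be the sum of these $k^2-k+1$ indicators. Its push-forward to $\Z_{k^2}$ is
\[
(V/k)\bigl(k\one_{k\Z_{k^2}}+k(k-1)\one_{\{1,\dots,k-1\}}\bigr),
\]
all of whose values are divisible by $k$. Hence $g=(V/k)g_0$ is a sum of $k$-rows. This gives $M'=(V/k)(k^2-k+1)$, which is coprime to $k$.

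The sizes of the trades obtained so far have greatest common divisor $1$, and they are at most $UV^2\le t^{121}$. So there are trades of every size at least $t^{242}$.

\emph{Step 2: the choice of $b$ and $b'$.}
Put $k=q'r'$ and fix an even set $E\subset\Z_{V^2}$. It consists of $k$ classes modulo $k^2$, each with $p'$ points. Cut each class into $\lfloor Q/k\rfloor$ or $\lceil Q/k\rceil$ nearly equal cells, so as to obtain $Q$ cells $E_w$, $w\in\Z_Q$. By \eqref{orders}, $|E_w|=(1+o(1))V/Q$.

Let $b'(a,z)=Q$ if $z\in E_{a\bmod Q}$, and $b'(a,z)=0$ otherwise. Let $b(a,\cdot)$ be a $k$-row whose $k$ points are spread as evenly as possible over $E_{a\bmod Q}$. Each point of the cell is used $(1+o(1))Q/p'$ times, so $b=(1+o(1))Q$ on the support of $b'$. By (S1) and (S2), $b$ and $b'$ are shadows of the required kinds.

\emph{Step 3: trades consisting mostly of $b$ and $b'$.}
Put $M_1=\lfloor(1-\theta/4)Q\rfloor$ and $M_2=\lfloor(1-\theta/3)Q\rfloor$. For large $t$ we have $M_1|E_w|\le V$ and $M_2b\le M_1b'$.

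Form $Q$ second shadows from $E$ and lines. Let $M_1$ of them equal $b'$, and choose the other $(Q-M_1)V$ lines so that every $w\in\Z_Q$ is used exactly $V$ times in total. The sum $f$ of these shadows satisfies $f\ge M_2b$, and $\sum_zf(a,z)=QV$ for every $a$. Therefore $V(f-M_2b)$ is a sum of $(Q-M_2)V$ first shadows made of $1$-rows. So $Vf$ gives a trade of size $QV$ with at most $\theta QV/2$ exceptional shadows on each side.

For $M\ge t^{363}$, add copies of this trade to one trade from Step 1 of size between $t^{242}$ and $2t^{242}$. The number of exceptions on each side is at most $\theta M/2+2t^{242}\le\theta M$.
\end{proof}

A single block only gives trades of large size. We now combine the $s$ blocks to obtain a trade of size one.

\begin{lemma}\label{common}
The product of the $s$ first graphs and the product of the $s$ second graphs contain cliques of size $\prod_jU_jV_j$ with the same push-forward to $\prod_j\Xi_j$.
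\end{lemma}

\begin{proof}
Let $b_j,b_j'$ be given by Lemma \ref{trade}. For $\xi=(\xi_i)_{i\ne j}$ in $\prod_{i\ne j}\operatorname{supp}b_i$, put
\[
M_j(\xi)=\prod_{i<j}b'_i(\xi_i)\prod_{i>j}b_i(\xi_i)\ge(t^{24}/2)^{19}\ge t^{363}.
\]
Telescoping gives
\[
\bigotimes_ib_i-\bigotimes_ib'_i=\sum_{j,\xi}M_j(\xi)\,(b_j-b_j')\otimes\delta_\xi .
\]
For each pair $(j,\xi)$, take a trade $\sum_\kappa f_{j\xi\kappa}=\sum_\kappa f'_{j\xi\kappa}$ of size $M_j(\xi)$ from Lemma \ref{trade}. Then
\begin{equation}\label{tele}
\bigotimes_ib_i+\sum_{j,\xi,\kappa}(f_{j\xi\kappa}-b_j)\otimes\delta_\xi
=\bigotimes_ib'_i+\sum_{j,\xi,\kappa}(f'_{j\xi\kappa}-b'_j)\otimes\delta_\xi .
\end{equation}
For each $(j,\xi)$, at most $\theta M_j(\xi)$ terms on either side are nonzero. We realize the left side of \eqref{tele} by a clique. The right side is treated in the same way.

Let $K_i$ be a clique with shadow $b_i$. Colour its points with the colours $1,\dots,s$, so that above each $\xi_i$ every colour occurs at least $b_i(\xi_i)/(2s)$ times. A \emph{$j$-fibre} of $\prod K_i$ is obtained by fixing a point of colour $j$ in each $K_i$, $i\ne j$, and letting coordinate $j$ run through $K_j$. Since $s\ge3$, all these fibres are disjoint. At least $(4s)^{-s}M_j(\xi)=\theta M_j(\xi)$ of the $j$-fibres lie above $\xi$.

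To each nonzero term $(f_{j\xi\kappa}-b_j)\otimes\delta_\xi$, assign its own $j$-fibre above $\xi$. In that fibre, replace $K_j$ by a clique with shadow $f_{j\xi\kappa}$. The resulting set has the required push-forward, and it is a clique for the following reasons.
\begin{itemize}
\item Two points of one new $j$-fibre are adjacent in coordinate $j$.
\item A point of a new $j$-fibre, and a point that is unchanged or lies in another new $j$-fibre, have different entries from $K_i$ for some $i\ne j$.
\item Points of a new $j$-fibre and a new $j'$-fibre, $j\ne j'$, have entries of different colours in any third coordinate.
\item Unchanged points are adjacent because $\prod K_i$ is a clique.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{tile}]
Let $G=\prod_j(\Z_{U_j^2}\times\Z_{V_j^3})$, which is cyclic. Match the two cliques of Lemma \ref{common} by a bijection that preserves the projection to $\prod\Xi_j$. Each matched pair is the image of a unique point of $G$. These points form a set $A$ that projects bijectively onto both cliques.

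Below, $k$ runs over the $3s$ numbers $p'_j,q'_j,r'_j$. Let $k_*=p'_1$, let $\ell$ be a prime with $\ell^a\,\|\,k_*$ and $a\ge1$, and let $g_0=k_*^3/\ell\in\Z_{k_*^3}\subset G$.

Let $L$ be the product of the character groups of the quotients $\Z_{U_j}$ and of the sets $\{z\mapsto e^{2\pi iyz/k^3}:y\in[k]\}$. Then $|L|=|A|$. Also $\sum_{\chi\in L}\chi(x-x')=0$ whenever the images of $x,x'$ are adjacent in the product of the first graphs. So $L$ is a spectrum of $A$, and (a) follows.

The set $A$ fits the tensor product of the $2s$ sign systems, pulled back to $G$. These characters factor through $\prod_j(\Z_{U_j^2}\times\Z_{V_j^2})$, where $g_0$ maps to $0$. This gives (b).

Finally, let $C=\prod_jU_j\Z_{U_j^2}\times\prod_kR_k$, where $R_k\subset\Z_{k^3}$ is a complete residue system modulo $k^2$. No two points of $C$ have adjacent images in the product of the first graphs. Hence $(A-A)\cap(C-C)=\{0\}$. Since $|A||C|=|G|$, we get $A\oplus C=G$. We may choose $R_{k_*}$ to contain $0$ and the elements $k_*^3/\ell^i$ for $a<i\le3a$, since these are distinct modulo $k_*^2$. As $\ell^{2a}\,\|\,|C|$, this gives (c).
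\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{second}]
Take the objects of Proposition \ref{tile}. Let $J=\Z_\ell^e\times J'$ be an abelian group of order $|A|d$, with $\ell\nmid|J'|$. Let $\Psi$ be the group of characters of $J$ that are trivial on $J'$.

For each $\psi\in\Psi$, the set $A$ fits a sign system $(\chi^\psi_j,\sigma^\psi_j)_{j\in J}$ of rank $d$ with
\begin{equation}\label{psi}
\chi_j^\psi(g_0)=\psi(j)\qquad(j\in J).
\end{equation}
For $\psi=1$ this is (b). For $\psi\ne1$, pair the elements of $L$ with the rows of a Hadamard matrix of order $d$ in all possible ways. By (a), these pairs can be indexed so that \eqref{psi} holds.

Let $W$ be the multiplicative group of functions from $J$ to the roots of unity of order dividing $2|G||J|$. Then $\ft J\subset W$. Let $\varepsilon_j\in\ft W$ be evaluation at $j$. In $H=G\times W$, define
\[
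B_*=C\times\ft J,\qquad
B_\psi=\Bigl\{\bigl(g,\ j\mapsto\overline{\chi_j^\psi(g)}\,\sigma_j^\psi(b)\bigr):g\in G,\ b\in[d]\Bigr\}.
\]
All these sets have $|G|d$ elements.

We claim that
\[
\Lambda=\{(\chi,\chi,\varepsilon_j):\chi\in\ft G,\ j\in J\}
\]
is a spectrum of $A\times B_*$ and of every $A\times B_\psi$. It has the right size. Since $A\oplus C=G$, its matrix on $A\times B_*$ is the character table of $G\times J$. On $A\times B_\psi$ its entries are $\chi(a)\,(\chi\overline{\chi_j^\psi})(g)\,\sigma_j^\psi(b)$. For distinct rows $(\chi,j)$ and $(\chi',j')$, the sum over $g$ vanishes unless $\chi\overline{\chi'}=\chi_j^\psi\overline{\chi_{j'}^\psi}$. In that case $j\ne j'$, and the sum over $(a,b)$ vanishes because $A$ fits the system. This proves the claim.

Suppose that $\Sigma\subset\ft G\times\ft W$ is a common spectrum of $B_*$ and all the $B_\psi$. For $j\in J$, let $\Sigma_j$ be the multiset of first coordinates of those $(\xi,\gamma)\in\Sigma$ with $\gamma=\varepsilon_j$ on $\ft J$. Orthogonality on $B_*$ shows that $\Sigma_j$ is orthogonal on $C$. Since $|\Sigma|=|C||J|$, every $\Sigma_j$ is a spectrum of $C$.

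By \eqref{psi}, two points of $B_\psi$ differ by $(g_0,\overline\psi)$. Therefore
\[
\sum_{j\in J}\overline{\psi(j)}\sum_{\xi\in\Sigma_j}\xi(g_0)=0\qquad(\psi\in\Psi).
\]
Summing over $\psi$ shows that the multiset $\Sigma'=\bigcup_{j\in J'}\Sigma_j$ satisfies $\sum_{\xi\in\Sigma'}\xi(g_0)=0$. The corresponding sum also vanishes at every nonzero element of $C-C$. By (c) and Lemma \ref{cyc}, $\ell^{h+1}$ divides $|\Sigma'|=|J'||C|$. This is false, so there is no common spectrum.

Lemma \ref{glue} now gives a non-spectral set $B$ in a finite abelian group such that $A\times B$ is spectral. By Theorem \ref{lift}, we may take $\Omega_1=A^{(k)}$ and $\Omega_2=B^{(k)}$ for large $k$.
\end{proof}

\section{The proof of Theorem \ref{third}}\label{s5}

We show that any finite configuration of vectors can be modelled by exponentials on the line.

\begin{lemma}\label{model}
Let $u_1,\dots,u_K$ be unit vectors spanning $\C^d$. There are a probability measure $\mu$ on $[0,1)$, sets $\Gamma_1,\dots,\Gamma_K\subset\Z$ and a unitary map $T:L^2(\mu)\to\C^d\otimes\ell^2$ that takes $\{e_\gamma:\gamma\in\Gamma_k\}$ to an orthonormal basis of $u_k\otimes\ell^2$, for each $k$.
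\end{lemma}

\begin{proof}
A \emph{stage} consists of the following data:
\begin{itemize}
\item a strictly positive trigonometric polynomial $f$ of mean $1$ on $\T=\R/\Z$;
\item a finite set $F\subset\Z$ containing $0$, with disjoint subsets $\Gamma_1,\dots,\Gamma_K$;
\item a linear isometry $T$ from $\operatorname{span}\{e_n:n\in F\}\subset L^2(f\,dx)$ into $\C^d\otimes\ell^2$, such that $Te_\gamma=u_k\otimes\phi_\gamma$ for $\gamma\in\Gamma_k$, with some $\phi_\gamma\in\ell^2$.
\end{itemize}
An \emph{extension} enlarges $F$ and the $\Gamma_k$, extends $T$, and preserves $\ft f$ on the old set $F-F$. We start with $f=1$, $F=\{0\}$ and all $\Gamma_k$ empty. Any integer can be added to $F$ without changing $f$, since $T$ has finite-dimensional range.

Given $k$ and $\zeta\in\ell^2$, we next find an extension that multiplies the squared distance from $\zeta$ to $\operatorname{span}\{\phi_\gamma:\gamma\in\Gamma_k\}$ by $3/4$. We may assume that this distance is positive. Let $\psi$ be the unit vector along the component of $\zeta$ orthogonal to that span. Put $g=T^*(u_k\otimes\psi)$, a trigonometric polynomial with $\|g\|\le1$ in $L^2(f\,dx)$.

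Let $x$ be random with density $f$, and put $w=g(x)\pm(1-\|g\|^2)^{1/2}$ with an independent fair sign. Then $\mathbb E|w|^2=1$. Choose an even $D\ge\sup|w|^2$, and let $\epsilon\in\{\pm1\}^D$ be independent and uniform among the vectors with sum zero. Define the unimodular numbers
\[
z_j=\frac w{\sqrt D}+i\epsilon_j\frac w{|w|}\Bigl(1-\frac{|w|^2}D\Bigr)^{1/2}\qquad(1\le j\le D),
\]
where $w/|w|=1$ if $w=0$. Then $\mathbb E(z_j\mid x)=g(x)/\sqrt D$, and for $j\ne j'$,
\[
\mathbb E\,z_j\overline{z_{j'}}=\frac1D-\frac1{D-1}\Bigl(1-\frac1D\Bigr)=0 .
\]

Let $\tau$ be the measure on $\T^{1+D}$ obtained by averaging the law of $(x,z)$ with the product of $f\,dx$ and Haar measure. It dominates a positive multiple of Haar measure. So some strictly positive trigonometric polynomial $P$ has the same Fourier coefficients as $\tau$ on any prescribed box: take a Fej\'er mean of high order and correct these finitely many coefficients.

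Take a box centred at $0$ of radius $2\max_{n\in F}|n|+1$, and let $R$ exceed this radius and the degree of $P$. Put $\gamma_j=(2R+1)^j$, and replace $f$ by $P(x,\gamma_1x,\dots,\gamma_Dx)$. The old inner products are unchanged, the $e_{\gamma_j}$ are orthonormal, and
\[
\langle e_{\gamma_j},e_n\rangle=\frac{\langle g,e_n\rangle}{2\sqrt D}=\frac{\langle u_k\otimes\psi,Te_n\rangle}{2\sqrt D}\qquad(n\in F).
\]
The range of $T$ lies in $\C^d\otimes\mathcal V$ for some finite-dimensional $\mathcal V\subset\ell^2$. Choose vectors $\eta_j$, orthogonal to $\mathcal V$ and to $\psi$, with the positive definite Gram matrix $(\delta_{jj'}-\frac1{4D})$. The vectors $\phi_{\gamma_j}=\psi/(2\sqrt D)+\eta_j$ are then orthonormal. Add the $\gamma_j$ to $F$ and to $\Gamma_k$, and set $Te_{\gamma_j}=u_k\otimes\phi_{\gamma_j}$. This is an extension. It has the desired effect because $\sum_j|\langle\psi,\phi_{\gamma_j}\rangle|^2=1/4$.

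Now perform a sequence of extensions that adds every integer to $F$ and treats infinitely often every pair $(k,\zeta)$, with $\zeta$ in the standard basis of $\ell^2$. Each Fourier coefficient of $f$ is eventually constant, so the measures $f\,dx$ converge weakly to a probability measure $\mu$. The map $T$ extends to an isometry on $L^2(\mu)$, and each $\{\phi_\gamma:\gamma\in\Gamma_k\}$ is an orthonormal basis of $\ell^2$. Since the $u_k$ span $\C^d$, the map $T$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Let $\Omega=E^{(k)}$ be the non-spectral set from the proof of Theorem \ref{first}. Since $E\times\Delta_d$ is spectral, there are finitely many pairs $(y_j,\sigma_j)\in\R\times\{\pm1\}^d$ such that the vectors $e_{y_j+l}\otimes\sigma_j$, $l\in\Z$, form an orthogonal basis of $L^2(\Omega)\otimes\C^d$.

Apply Lemma \ref{model} to the vectors $\sigma_j/\sqrt d$ together with an orthonormal basis of $\C^d$. The sets $\Gamma$ attached to that basis together form a spectrum of $\mu$. If $\Gamma_j$ is attached to $\sigma_j/\sqrt d$, then $\bigcup_j(y_j+\Z)\times\Gamma_j$ is a spectrum of $\mathcal L|_\Omega\times\mu$.
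\end{proof}

\section{Examples}\label{s6}

\begin{example}
Let $A\oplus B=\{0,\dots,N-1\}$. By Long's theorem \cite{Long}, there is a chain $1=m_0\mid m_1\mid\dots\mid m_k=N$ such that $A=\sum_{j\in S}m_{j-1}[m_j/m_{j-1}]$ for some set $S$ of indices. The Fourier transform of $\mathcal L|_{A+[0,1]}$ has the zero set
\[
(\Z\setminus\{0\})\cup\bigcup_{j\in S}\bigl(m_j^{-1}\Z\setminus m_{j-1}^{-1}\Z\bigr).
\]
So Corollary \ref{chain} contains \cite[Theorem 1.5]{KLLL}. The chain $\Gamma\supset\{0\}$ gives the subgroup case.
\end{example}

\begin{example}
Let $2\le N_k\mid b_k$ and put $B_k=b_1\cdots b_k$. Let $\mu$ be the infinite convolution of the uniform probability measures on the sets $B_k^{-1}[N_k]$. Then $\mathcal Z(\ft\mu)=\bigcup_k\bigl((B_k/N_k)\Z\setminus B_k\Z\bigr)$, so Corollary \ref{chain} applies. In particular, the product of the quarter Cantor measure of \cite{JP} with a measure $\nu$ is spectral only if $\nu$ is.
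\end{example}

\begin{example}
The set $\Omega_1$ of Theorem \ref{second} is a spectral tile of the line that satisfies neither hypothesis of Theorem \ref{pos}. In particular, it has no orthogonal packing region of measure $1/|\Omega_1|$.
\end{example}

\end{document}
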